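\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}

\title{Rainbow odd cycles by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Aharoni, Briggs, Holzman and Jiang proved that any $2\lceil n/2\rceil-1$ odd cycles in $K_n$, repetitions allowed, have a rainbow odd cycle. We give a short proof, which consists of one double count modulo $2$ on a rainbow spanning tree. The same count extends the theorem to binary matroids.
\end{abstract}

\section{Introduction}

Let $\EE=(E_1,\dots,E_m)$ be a family of sets. A set $R$ is \emph{rainbow} for $\EE$ if its elements can be assigned distinct indices so that an element with index $i$ lies in $E_i$. Such an assignment is understood to come with $R$, and $E_i$ is \emph{represented} in $R$ if the index $i$ is used.

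\begin{remark}
  The members of a family may coincide. Paths, cycles and forests are identified with their edge sets, and a forest in $K_n$ is regarded as having all $n$ vertices.
\end{remark}

Many theorems assert that a property shared by sufficiently many sets is inherited by one of their rainbow sets. B\'ar\'any~\cite{B} proved this for the property of containing a given point in the convex hull. Drisko~\cite{D} and Aharoni and Berger~\cite{AB} proved it for bipartite matchings of a given size, and Dong and Xu~\cite{DX} found the sharp bound for even cycles. The survey~\cite{ABr} has further examples. Our subject is the theorem on odd cycles.

\begin{theorem}[Aharoni, Briggs, Holzman and Jiang~\cite{ABHJ}]\label{thm:main}
  If $O_1,\dots,O_m$ are odd cycles in $K_n$ and $m=2\lceil n/2\rceil-1$, then they have a rainbow odd cycle.
\end{theorem}

The bound is best possible, as $m-1$ copies of a cycle of length $m$ show. A greedy argument proves that $n$ cycles suffice, so the difficulty lies in saving one cycle when $n$ is even. In~\cite{ABHJ}, which contains the only earlier proof we know of, this is done by classifying all families of $n-1$ odd cycles in $K_n$ with no rainbow odd cycle, and observing that each has even size. The classification is proved by an induction with three cases, using a contraction lemma and Rado's theorem on independent transversals~\cite{R}.

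We prove the evenness directly, with no induction, contraction or outside theorem. The classification is not needed, and we do not reprove it. From a rainbow spanning tree we read off an $(n-1)\times(n-1)$ matrix that has zero diagonal, has odd row sums, and is symmetric modulo $2$. By the handshake lemma, such a matrix has even order. The greedy argument that supplies the tree is taken from~\cite[Proposition~2.1]{ABHJ}. A relation on the members of a family defined through the cuts of a rainbow spanning tree also appears in~\cite[Section~4]{ABHJ}, where it serves a different purpose. The parity count is, to our knowledge, new.

Section~\ref{sec:odd} contains the whole proof. In Section~\ref{sec:remarks} we carry it over to binary matroids, and show that the classification does not carry over.

\section{Rainbow odd cycles}\label{sec:odd}

The greedy step comes first.

\begin{proposition}\label{prop:forest}
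  If odd cycles $O_1,\dots,O_m$ in $K_n$ have no rainbow odd cycle, then some rainbow forest represents all of them. In particular, $m\le n-1$.
\end{proposition}

\begin{proof}
  Choose a largest rainbow forest $F$, and suppose that $O_i$ is not represented in it. Fix a bipartition of $F$. As $O_i$ is odd, it has an edge $f$ with both ends on the same side. If $f$ joins two components of $F$, then $F\cup\{f\}$ is a larger rainbow forest. Otherwise $f$ closes an even path of $F$ into a rainbow odd cycle. Both are impossible.
\end{proof}

This gives Theorem~\ref{thm:main} for odd $n$. For even $n$ it is given by the following statement.

\begin{theorem}\label{thm:parity}
  If odd cycles $O_1,\dots,O_{n-1}$ in $K_n$ have no rainbow odd cycle, then $n-1$ is even.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:forest} there is a spanning tree $T=\{e_1,\dots,e_{n-1}\}$ with $e_i\in O_i$ for all $i$. For an edge $f$ of $K_n$, let $P(f)$ be the path in $T$ between the ends of $f$. Call $f$ \emph{good} if $|P(f)|$ is odd, and \emph{bad} otherwise. The good edges are those that cross the bipartition of $T$, so every cycle has an even number of them. Hence
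  \begin{equation}\label{eq:odd}
    \text{a cycle is odd if and only if it has an odd number of bad edges.}
  \end{equation}
  If $f\in O_i$ is bad, then $P(f)\cup\{f\}$ is an odd cycle, which would be rainbow if $P(f)$ avoided $e_i$. Hence
  \begin{equation}\label{eq:bad}
    e_i\in P(f)\quad\text{for every bad edge } f\in O_i.
  \end{equation}
  For $i\ne j$, put
  \[
    a_{ij}:=\bigl|\{f\in O_i : e_i,e_j\in P(f)\}\bigr|.
  \]

  \begin{claim}\label{cl:row}
    For every $i$, the sum $\sum_{j\ne i}a_{ij}$ is odd.
  \end{claim}

  An edge $f\in O_i$ contributes $|P(f)|-1$ to the sum if $e_i\in P(f)$, and $0$ otherwise. By~\eqref{eq:bad}, this contribution is odd exactly when $f$ is bad. The claim now follows from~\eqref{eq:odd}.

  \begin{claim}\label{cl:sym}
    For all $i\ne j$, we have $a_{ij}\equiv a_{ji}\pmod 2$.
  \end{claim}

  Let $X,Y,Z$ be the components of $T\setminus\{e_i,e_j\}$, named so that $e_i$ joins $X$ to $Y$ and $e_j$ joins $Y$ to $Z$. Then $a_{ij}$ and $a_{ji}$ count the $X$--$Z$ edges of $O_i$ and $O_j$, respectively. A cycle meets the cut around each component in an even number of edges, so its numbers of $X$--$Y$, $Y$--$Z$ and $X$--$Z$ edges all have the same parity.

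  Suppose that the claim fails, say with $a_{ij}$ odd and $a_{ji}$ even. Then between any two of the components, $O_i$ has at least one edge and $O_j$ has an even number of edges. By~\eqref{eq:odd}, $O_j$ has an odd number of bad edges, and by~\eqref{eq:bad}, none of them has both ends in one component. So between some two components $O_j$ has an odd number of bad edges, and therefore also an odd number of good edges. Between these two components we can thus pick $f\in O_i$ and $g\in O_j$ so that exactly one of $f,g$ is bad. Joining their ends by a (possibly trivial) path in each of the two components gives a cycle with exactly one bad edge. This cycle is odd by~\eqref{eq:odd}, and it is rainbow because the two paths lie in $T\setminus\{e_i,e_j\}$. This contradiction proves the claim.

  \medskip
  The two claims together give
  \[
    n-1\equiv\sum_{i}\sum_{j\ne i}a_{ij}=\sum_{i<j}(a_{ij}+a_{ji})\equiv 0\pmod 2.\qedhere
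  \]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Rainbow odd circuits in binary matroids}

It follows from~\cite[Proposition~5.1]{ABHJ} that $r+1$ odd circuits in a binary matroid of rank $r$ have a rainbow odd circuit. Our count saves one circuit when $r$ is odd. Theorem~\ref{thm:main} is the case of the cycle matroid of $K_n$, where $r=n-1$.

\begin{theorem}\label{thm:binary}
  In a binary matroid of rank $r$, any $2\lfloor r/2\rfloor+1$ circuits of odd size have a rainbow circuit of odd size.
\end{theorem}

\begin{proof}
  Represent the matroid in $\F_2^r$, and let $O_1,\dots,O_m$ be odd circuits with no rainbow odd circuit. A set with sum zero is a disjoint union of circuits, so no rainbow set of odd size has sum zero. Let $T$ be a largest rainbow independent set. For $f$ in the span of $T$, let $P(f)$ be the subset of $T$ with sum $f$, and define good and bad elements as before. For a circuit in the span of $T$, the sets $P(f)$ cover each element of $T$ an even number of times, so~\eqref{eq:odd} holds for such circuits.

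  An unrepresented $O_i$ would lie in the span of $T$ and contain a bad element $f$, making $P(f)\cup\{f\}$ a rainbow set of odd size with sum zero. Thus $m=|T|\le r$, and it remains to show that $m=r$ forces $r$ to be even. In that case $T=\{e_1,\dots,e_r\}$ is a basis with $e_i\in O_i$, and the proofs of~\eqref{eq:bad} and Claim~\ref{cl:row} apply as they stand.

  For Claim~\ref{cl:sym}, replace the three pairs of components by the three classes of elements $f$ for which $P(f)\cap\{e_i,e_j\}$ is $\{e_i\}$, $\{e_j\}$ and $\{e_i,e_j\}$. A circuit has sum zero, so its numbers of elements in the three classes have the same parity. If $a_{ij}$ is odd and $a_{ji}$ is even, then as before we find $f\in O_i$ and $g\in O_j$ in one class, exactly one of them bad. The symmetric difference $P(f)\triangle P(g)$ has odd size and avoids $e_i,e_j,f,g$. Adding $f$ and $g$ to it gives a rainbow set of odd size with sum zero, a contradiction. The two claims again show that $r$ is even.
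\end{proof}

\subsection{Extremal families}

In the extremal families classified in~\cite[Theorem~2.3]{ABHJ}, a cycle of length $\ell$ occurs exactly $\ell-1$ times. For binary matroids, an extremal family need not repeat any circuit. Let $r\ge4$ be even, let $p,x_1,\dots,x_{r-1}$ be a basis of $\F_2^r$, and put $x_r:=x_1+\dots+x_{r-1}$. Consider the $r$ distinct triangles
\[
  O_i:=\{p,\ x_i,\ x_i+p\},\qquad 1\le i\le r,
\]
which are the legs of a binary spike. Modulo $p$, the vectors $x_1,\dots,x_r$ form a circuit. A rainbow circuit must therefore contain one of $x_i,x_i+p$ for every $i$, and so it has the even size $r$. The bound in Theorem~\ref{thm:main} thus holds in a setting where the structure from which it was first derived is absent.

\end{document}
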